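\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\der}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title[A short proof of the classifications]{A short proof of the classifications of Danielewski hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poloni classified the hypersurfaces $x^ny=Q(x,z)$ of $\C^3$, where
$n\geq1$ and $\deg Q(0,z)\geq2$, both up to isomorphism and up to
automorphism of $\C^3$. We give a short, self-contained proof of these
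two classifications. It rests on one degree inequality, which comes
from the volume form of the hypersurface, and needs no theory of
locally nilpotent derivations. The same inequality settles the case
$n=1$, for which the original proof quotes a theorem of Daigle.
\end{abstract}

\maketitle

\section{Introduction}

The surfaces $x^ny=z(z-1)$ became famous in 1989, when Danielewski
\cite{Danielewski} used them to answer the Cancellation Problem in the
negative. Their cylinders are all isomorphic, while the surfaces
themselves are pairwise non-isomorphic \cite{Fieseler}. The name
\emph{Danielewski hypersurface} is now given to every surface
$X_{Q,n}=\{x^ny=Q(x,z)\}\subset\C^3$ with $n\geq1$ and
$\deg Q(0,z)\geq2$.

These surfaces were classified in stages. When $Q$ depends only on
$z$, this was done by Makar-Limanov \cite{ML01} for $n\geq2$ and by
Daigle \cite{Daigle} for $n=1$. Wilkens \cite{Wilkens} treated
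$Q=z^2+h(x)z$, and Dubouloz and Poloni \cite{DP} the case where
$Q(0,z)$ has simple roots. Meanwhile, Freudenburg and Moser-Jauslin
\cite{FMJ} found isomorphic Danielewski hypersurfaces which are not
related by any automorphism of $\C^3$. There are thus two
classification problems, and Poloni \cite{Poloni} solved both in full.

Our aim is to give a simpler proof of Poloni's results, with no
additional hypothesis. Theorems \ref{thm:equiv}, \ref{thm:normal},
\ref{thm:standard} and \ref{thm:iso} below are Theorems 4.1, 4.3, 5.6
and 6.1 of \cite{Poloni}, and the two propositions we draw from them
are his as well.

The main difficulty is to control the image of the function $x$ under
an isomorphism. For $n\geq2$, this is achieved in \cite{Poloni} by
finding all locally nilpotent derivations, with the filtration method
of \cite{ML01}. The shortest earlier version of this step known to us
is Alhajjar's \cite{Alhajjar}. It passes to an associated graded
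algebra, and uses a theorem of Daigle on the derivations induced
there, the factorial closedness of kernels and the rigidity of
singular curves. Later generalizations, such as \cite{BV} and
\cite{Evdokimova}, also go through the Makar-Limanov invariant. For
$n=1$ this invariant is trivial and a separate argument is required:
Daigle's study of the locally nilpotent derivations of $xy=p(z)$, or
the analysis of birational maps between completions by Blanc and
Dubouloz \cite{BD}.

We replace both parts by a single inequality. If a surface carries two
sets of Danielewski coordinates $(x,y,z)$ and $(\tx,\ty,\tz)$, then
$\der/\der z$ lowers the degree in $\tz$ by at least
$1+(n-1)\deg_{\tz}x$. Differentiating $\tx$ repeatedly shows at once
that $\C[x]=\C[\tx]$ if $n\geq2$, and gives a short descent if $n=1$.
For the embedded classification, we apply this result once, to the
generic fibre of the defining polynomial. This removes the comparison
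of all the closed fibres and the induction on degrees which are used
in \cite{Poloni}.

Our tools have the following origins. Estimating degrees by means of a
Jacobian is the idea of the Shestakov--Umirbaev inequality \cite{SU},
which Kuroda \cite{Kuroda} expressed with differential forms. Closest
to our argument is V\'en\'ereau's proof, by repeated differentiation,
of that inequality and of Jung's theorem \cite{Venereau}. Section 3
adapts his method from the plane to the surfaces $X_{Q,n}$, where the
Jacobian acquires the factor $x^n$. The volume form is classical (see
for instance \cite{KL}), and the automorphisms used in the descent are
among Makar-Limanov's generators \cite{ML90}. Lemma \ref{lem:unit}
comes from \cite{FMJ}, and we use it as in the theory of affine
modifications \cite{KZ}. The elementary computations with normal and
standard forms are condensed from \cite{Poloni}. No result of these
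papers is assumed in the proofs.

Section 2 contains the notation and two elementary lemmas. The
inequality and its consequences are in Section 3. Section 4 deals with
equivalence, and Sections 5 and 6 with standard forms and
isomorphisms.

\section{Definitions and notations}

In Sections 2 and 3, $k$ is any algebraically closed field of
characteristic zero. Afterwards the base field is $\C$.

Let $n\geq1$ and $Q\in k[x,z]$. We always write $p(z)=Q(0,z)$ and
$d=\deg p$, with the same indices or accents as $Q$, and we always
assume $d\geq2$. The polynomial $x^ny-Q$ is irreducible, and the
coordinate ring of its zero set $X_{Q,n}$ is
$$S_{Q,n}=k[x,y,z]/(x^ny-Q)=k[x,z,Q/x^n]\subset k[x^{\pm1},z].$$

\begin{defi}
We call two hypersurfaces of $k^3$ \emph{equivalent} when some
polynomial automorphism of $k^3$ carries the first onto the second.
A \emph{presentation of type $(Q,n)$} of a $k$-algebra $A$ is the
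image of the triple $(x,y,z)$ under an isomorphism $S_{Q,n}\to A$.
\end{defi}

A presentation identifies $A[1/x]$ with $k[x^{\pm1},z]$. The first
lemma bounds the poles of the elements of $A$ along $x=0$.

\begin{lem}\label{lem:pole}
Let $f\in S_{Q,n}$ be non-zero, and let $c(z)x^{-l}$ be its term of
lowest order in $x$. Then $l\leq n\lfloor\deg(c)/d\rfloor$. In
particular $l\leq n\deg_z(f)/d$, and $f\in k[x,z]$ if $\deg_zf\leq1$.
\end{lem}

\begin{proof}
Write $f=\sum_{j=0}^rf_j(x,z)y^j$ with $r$ minimal. If $r=0$, then
$l\leq0$. Otherwise $x^n$ does not divide $f_r$, because
$x^ny^r=Qy^{r-1}$. So $f_ry^r$ has order less than $-n(r-1)$ in $x$,
and the other summands do not. Hence $c(z)x^{-l}$ is the lowest term
of $f_rQ^rx^{-nr}$, which gives $l\leq nr$ and $\deg c\geq dr$.
\end{proof}

\begin{lem}\label{lem:unit}
Let $R$ be a polynomial ring over $k$ having $x$ as a variable, and
let $G,H,u\in R$. If $G\equiv uH \pmod{x^n}$ and $u$ is a non-zero
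constant modulo $x$, then $R[G/x^n]=R[H/x^n]$.
\end{lem}

\begin{proof}
As $u$ is invertible modulo $x^n$, we have both $G/x^n\in R+RH/x^n$
and $H/x^n\in R+RG/x^n$.
\end{proof}

\section{Using the volume form}

In this section, $(x,y,z)$ and $(\tx,\ty,\tz)$ are two presentations
of the same algebra $A$, of types $(Q,n)$ and $(\tilde Q,\tilde n)$.
On the field $k(x,z)=k(\tx,\tz)$ we take a derivation from the first
and a degree from the second:
$$\der=\frac{\der}{\der z}\quad(x\text{ fixed}),\qquad
\delta=\deg_{\tz}\quad(\text{over }k(\tx)).$$
The degree of a fraction is that of its numerator minus that of its
denominator, and $\delta(0)=-\infty$. Note that $\delta(\tx)=0$ and
that $\delta\geq0$ on $A\setminus\{0\}$.

\begin{lem}\label{lem:key}
Every $g\in k(x,z)$ satisfies
$$\delta(\der g)\leq\delta(g)-1-(n-1)\delta(x).$$
\end{lem}

\begin{proof}
Let $F=x^ny-Q$. Since $F_x\,\dd x+F_y\,\dd y+F_z\,\dd z=0$ on
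$\spec A$, we have
$$\omega:=\frac{\dd x\wedge\dd z}{x^n}
=\frac{\dd x\wedge\dd z}{F_y}
=\frac{\dd y\wedge\dd x}{F_z}
=\frac{\dd z\wedge\dd y}{F_x}.$$
At a smooth point, one partial derivative of $F$ is non-zero and the
other two variables are local coordinates. So $\omega$ has neither
zero nor pole on the smooth locus. This locus contains the open set
$\{\tx\neq0\}=\spec k[\tx^{\pm1},\tz]$. Therefore
$\omega=\varepsilon\,\dd\tx\wedge\dd\tz$ for a unit $\varepsilon$ of
$k[\tx^{\pm1},\tz]$, and $\delta(\varepsilon)=0$. The identity
$(\der g)\,x^n\omega=\dd x\wedge\dd g$ now reads
$$\varepsilon\,x^n\,\der g=
\frac{\der x}{\der\tx}\frac{\der g}{\der\tz}-
\frac{\der x}{\der\tz}\frac{\der g}{\der\tx},$$
and the right-hand side has degree at most $\delta(x)+\delta(g)-1$ in
$\tz$.
\end{proof}

\begin{thm}\label{thm:rigid}
If $n\geq2$, then $k[x]=k[\tx]$. If $n=1$, this equality holds after
replacing $(x,y,z)$ by a suitable presentation of the same type.
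\end{thm}

\begin{proof}
Put $m=\deg_z\tx$. If $m=0$, then $\tx$ is a non-constant polynomial
in $x$ by Lemma \ref{lem:pole}, and so $\delta(x)=0$. Symmetrically,
$\delta(x)=0$ implies $x\in k[\tx]$ and $m=0$. It is thus enough to
reach a contradiction when $m>0$ and $\delta(x)>0$. By Lemma
\ref{lem:pole},
\begin{equation}\label{eq:support}
\tx=\sum c_{ij}x^iz^j,\qquad\text{with } c_{ij}\in k,\quad
0\leq j\leq m,\quad i\geq-nm/d.
\end{equation}

\smallskip
\noindent\emph{The case $n\geq2$.} The derivative $\der^m\tx$ is a
non-zero Laurent polynomial in $x$, with exponents at least $-nm/d$.
Applying Lemma \ref{lem:key} $m$ times, we get
$$-\frac{nm}{d}\,\delta(x)\leq\delta(\der^m\tx)
\leq-m-m(n-1)\delta(x).$$
This is impossible, since $n/d\leq n/2\leq n-1$.

\smallskip
\noindent\emph{The case $n=1$.} Replacing $y$ by $y-(Q-p)/x$ is a
bijection from the presentations of type $(Q,1)$ to those of type
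$(p,1)$, so we may assume $xy=p(z)$. Among the presentations of this
type, we take one with $\delta(z)$ minimal. Exchanging $x$ and $y$ if
necessary, we arrange that $\delta(x)\leq\delta(y)$. Suppose that
$m>0$ and $\delta(x)>0$ for this presentation. Then $xy=p(z)$ gives
$\delta(z)\geq1$ and $2\delta(x)\leq d\,\delta(z)$.

Let $w$ be the largest degree $i\delta(x)+j\delta(z)$ of a non-zero
term of \eqref{eq:support}. A term with $j=m$ shows that
$$w\geq m\delta(z)-\frac md\,\delta(x)\geq\frac m2\,\delta(z)>0.$$
As $\delta(x)>0$, the terms of degree $w$ have distinct exponents
$j_0<\dots<j_s$ in $z$. The operator $(z\der-j_1)\cdots(z\der-j_s)$
multiplies each monomial by a constant, and kills all the terms of
degree $w$ but one. So it sends $\tx$ to an element of degree exactly
$w$. By Lemma \ref{lem:key}, each of its factors raises degrees by at
most $\delta(z)-1$. Hence
$$\frac m2\,\delta(z)\leq w\leq s\,(\delta(z)-1).$$
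Thus $s>m/2$, and two of the integers $j_0,\dots,j_s\in[0,m]$ are
consecutive. The two corresponding terms have the same degree, so
$\delta(z)=e\,\delta(x)$ for an integer $e\geq1$.

The sum of the terms of degree $w$ can now be written $x^lP(z/x^e)$,
where $l\delta(x)=w$ and $P$ is a non-zero polynomial over $k$. This
sum has degree less than $w$, as do $\tx$ and the remaining terms of
\eqref{eq:support}. So $P(z/x^e)$ has negative degree, and the same is
true of one of its linear factors $z/x^e-c$. This means that
$\delta(z-cx^e)<\delta(z)$. But
$$\Bigl(x,\ y+\frac{p(z-cx^e)-p(z)}{x},\ z-cx^e\Bigr)$$
is again a presentation of type $(p,1)$, because this formula defines
a triangular automorphism of $k^3$ preserving $xy-p(z)$. This
contradicts the minimality of $\delta(z)$.
\end{proof}

\begin{cor}\label{cor:shape}
We have $\tilde n=n$ and $\tilde d=d$. After the replacement of
Theorem \ref{thm:rigid} if $n=1$, there are $a,\alpha,\mu\in k^*$,
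$\beta\in k[x]$ and $u\in k[x,z]$ with $u(0,z)=\mu$, such that
$$\tx=ax,\qquad\tz=\alpha z+\beta(x),\qquad
\tilde Q(ax,\alpha z+\beta(x))\equiv u\,Q(x,z)\pmod{x^nk[x,z]}.$$
\end{cor}

\begin{proof}
By the theorem, $\tx=ax+b$ with $a\in k^*$ and $b\in k$. Inverting the
non-zero elements of $k[x]$ in $A$ gives $k(x)[z]=k(x)[\tz]$, so each
of $z$ and $\tz$ has degree one in the other. Lemma \ref{lem:pole}
then yields $k[x,z]=k[\tx,\tz]$, whence $\tz=\alpha z+\beta(x)$ with
$\alpha\in k^*$. Since $Q/x^n$ lies in
$A[1/\tx]=k[x,z,(ax+b)^{-1}]$, we must have $b=0$.

Let $G=\tilde Q(ax,\alpha z+\beta(x))$. Applied to
$\ty=G/(ax)^{\tilde n}$, Lemma \ref{lem:pole} gives
$\tilde n\leq n\lfloor\tilde d/d\rfloor$. Symmetrically,
$n\leq\tilde n\lfloor d/\tilde d\rfloor$. So $\tilde d=d$ and
$\tilde n=n$.

Finally $G\in x^nA$, that is, $G$ lies in the ideal
$(x^n,x^ny-Q)$ of the polynomial ring $k[x,y,z]$. Setting $y=0$, we
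get $G\equiv uQ\pmod{x^n}$ with $u\in k[x,z]$. As $G(0,z)$ and $p$
both have degree $d$, the polynomial $u(0,z)$ is a non-zero constant.
\end{proof}

\section{Equivalence classes}

The classification up to equivalence has two forms. The first is a
criterion.

\begin{thm}\label{thm:equiv}
The hypersurfaces $X_{Q_1,n_1}$ and $X_{Q_2,n_2}$ of $\C^3$ are
equivalent exactly when $n_1=n_2=n$ and
\begin{equation}\label{eq:equiv}
Q_2\bigl(ax,\alpha z+\beta+xB(x,Q_1(x,z))\bigr)\equiv\mu Q_1(x,z)
\pmod{x^n}
\end{equation}
for some $a,\alpha,\mu\in\C^*$, $\beta\in\C$ and $B\in\C[x,t]$.
\end{thm}

The second provides representatives. Let us say that $X_{Q,n}$ is in
\emph{normal form} if
$$Q=p(z)+x\sum_{i=2}^dp^{(i)}(z)\,q_i(x,p(z)),\qquad
\text{with }q_i\in\C[x,t]\text{ and }\deg_xq_i<n-1.$$

\begin{thm}\label{thm:normal}\hfill
\begin{enumerate}
\item From any Danielewski hypersurface one can compute an equivalent
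one in normal form.
\item Let $X_{Q_1,n_1}$ and $X_{Q_2,n_2}$ be in normal form, with data
$(p_1,q_{1,i})$ and $(p_2,q_{2,i})$. They are equivalent exactly when
$n_1=n_2$, $d_1=d_2=d$ and, for some $a,\alpha,\mu\in\C^*$ and
$\beta\in\C$,
$$p_2(\alpha z+\beta)=\mu p_1(z)\quad\text{and}\quad
a\alpha^{-i}q_{2,i}(ax,\mu t)=q_{1,i}(x,t)\quad(2\leq i\leq d).$$
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
In both directions, we regard $\C^3$ as the Danielewski hypersurface
$x^ny=Q-t$ over the ring $\C[t]$.

Let $(\tx,\ty,\tz)$ be the components of an automorphism of $\C^3$
carrying $X_{Q_1,n_1}$ onto $X_{Q_2,n_2}$. Corollary \ref{cor:shape}
gives $n_1=n_2=n$, and it gives \eqref{eq:equiv} if $n=1$. Assume
$n\geq2$ and put $t=Q_1-x^ny\in\C[x,y,z]$. By irreducibility,
\begin{equation}\label{eq:t}
Q_2(\tx,\tz)-\tx^n\ty=\mu t\qquad\text{for some }\mu\in\C^*.
\end{equation}
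Let $k$ be an algebraic closure of $\C(t)$. Then $(x,y,z)$ and
$(\tx,\ty,\tz)$ are presentations of $\C[x,y,z]\otimes_{\C[t]}k$, of
types $(Q_1-t,n)$ and $(Q_2-\mu t,n)$. By Corollary \ref{cor:shape},
$$\tx=ax,\qquad\tz=\alpha z+b,\qquad
\text{with }a,\alpha\in k^*\text{ and }b\in k[x].$$
Since $\tx$ and $\tz$ lie in $\C[x,y,z]\subset\C[t][x^{\pm1},z]$, we
have $a,\alpha\in\C[t]$ and $b=b(x,t)\in\C[x,t]$. Exchanging the two
presentations gives $a^{-1},\alpha^{-1}\in\C[t]$, so
$a,\alpha\in\C^*$. Modulo $x^n$ we have $t\equiv Q_1$, and
\eqref{eq:t} becomes
$$Q_2\bigl(ax,\alpha z+b(x,Q_1)\bigr)\equiv\mu Q_1\pmod{x^n}.$$
At $x=0$ this says $p_2(\alpha z+b(0,p_1))=\mu p_1$. Since
$d_1,d_2\geq2$, comparing degrees shows that $b(0,t)$ is a constant
$\beta$. Writing $b=\beta+xB$, we obtain \eqref{eq:equiv}.

Conversely, assume \eqref{eq:equiv}. Let $R=\C[x,z,t]$ be a polynomial
ring and put $y_i=(Q_i-t)/x^n$, so that $R[y_i]$ is the polynomial
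ring $\C[x,y_i,z]$. Consider the automorphism of $R$, and of $R[1/x]$,
given by
$$\sigma(x)=ax,\qquad\sigma(t)=\mu t,\qquad
\sigma(z)=\alpha z+\beta+xB(x,t).$$
By \eqref{eq:equiv}, the polynomial $G=\sigma(Q_2-t)$ vanishes modulo
$x^n$ at $t=Q_1$. Hence $G\equiv u\,(Q_1-t)\pmod{x^n}$ for some
$u\in R$. At $x=0$ we have $G=\mu(p_1-t)$, so $u\equiv\mu\pmod x$. By
Lemma \ref{lem:unit}, $\sigma(R[y_2])=R[G/x^n]=R[y_1]$. Thus $\sigma$
is an isomorphism $\C[x,y_2,z]\to\C[x,y_1,z]$ which sends
$Q_2-x^ny_2=t$ to $\mu t=\mu(Q_1-x^ny_1)$. This is the required
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Fix $X_{Q,n}$. The degrees of the polynomials $p^{(i)}p^j$, for
$1\leq i\leq d$ and $j\geq0$, take each non-negative value exactly
once. So these polynomials form a basis of $\C[z]$, and
$$\C[z]=p'\,\C[p]\oplus W,\qquad\text{where }
W=\bigoplus_{i=2}^dp^{(i)}\C[p].$$
We claim that the congruence
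\begin{equation}\label{eq:normal}
Q\bigl(x,z+b(x,N)\bigr)\equiv N\pmod{x^n}
\end{equation}
has exactly one solution of the form $N=p+\sum_{j=1}^{n-1}N_jx^j$,
$b=\sum_{j=1}^{n-1}b_j(t)x^j$ with $N_j\in W$ and $b_j\in\C[t]$.
Indeed, the coefficient of $x^j$ gives an equation
$N_j-p'\,b_j(p)=r_j$, where $r_j\in\C[z]$ is determined by $Q$ and the
$N_i,b_i$ with $i<j$. The direct sum above solves it uniquely. This
recursion computes a hypersurface $X_{N,n}$ in normal form, which is
equivalent to $X_{Q,n}$ by Theorem \ref{thm:equiv}. This proves (1).

In (2), the relation $p_2(\alpha z+\beta)=\mu p_1$ implies
$$Q:=\mu^{-1}Q_2(ax,\alpha z+\beta)
=p_1+x\sum_{i=2}^dp_1^{(i)}\,a\alpha^{-i}q_{2,i}(ax,\mu p_1).$$
So the stated identities amount to $Q=Q_1$, and they are sufficient.
Conversely, suppose that \eqref{eq:equiv} holds. Then
$p_2(\alpha z+\beta)=\mu p_1$, and $X_{Q,n}$ is in normal form by the
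formula above. Both $(Q,0)$ and $(Q_1,\ \alpha^{-1}xB\bmod x^n)$ solve
\eqref{eq:normal}, so $Q=Q_1$.
\end{proof}

\section{Standard forms}

For the classification up to isomorphism, we use the representatives
introduced in \cite{Poloni}.

\begin{defi}
The hypersurface $X_{Q,n}$ is in \emph{standard form} if
$\deg_z(Q-p)<d$. It is in \emph{reduced standard form} if
$\deg_z(Q-p)<d-1$ and $\deg_xQ<n$.
\end{defi}

\begin{thm}\label{thm:standard}
From any Danielewski hypersurface one can compute an isomorphic one in
reduced standard form.
\end{thm}

\begin{proof}
This is Weierstrass preparation modulo $x^n$. Write $Q=p+xq$. For
$g\in\C[x,z]$, Euclidean division by $p$ gives $g=vQ+r-xvq$ with
$\deg_zr<d$. Start with $g=z^d$ and repeat the operation on the error
term $-xvq$. After $n$ steps we have $z^d\equiv uQ+\rho\pmod{x^n}$
with $\deg_z\rho<d$. The polynomial $Q_s=z^d-\rho$ is monic of degree
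$d$ in $z$ and congruent to $uQ$. Comparing degrees at $x=0$ gives
$u(0,z)\in\C^*$, so $S_{Q_s,n}=S_{Q,n}$ by Lemma \ref{lem:unit}.

Now substitute $z-c(x)/d$ for $z$, where $c(x)$ is the coefficient of
$z^{d-1}$ in $Q_s$, and delete the monomials divisible by $x^n$.
Neither step changes the isomorphism class, and the result is in
reduced standard form.
\end{proof}

Multiplying $Q$ by a unit modulo $x^n$ may, however, change the
equivalence class.

\begin{prop}
For $n\geq2$, every $X_{Q,n}$ has two embeddings into $\C^3$ whose
images are not equivalent.
\end{prop}

\begin{proof}
We may take $X_{Q,n}$ in standard form, with $Q=p+xq$. It is
isomorphic to $X_{(1+x)Q,n}$ by Lemma \ref{lem:unit}. Suppose that
\eqref{eq:equiv} holds for $Q_1=Q$ and $Q_2=(1+x)Q$. The coefficient
of $x$ gives
$$p'(\alpha z+\beta)\,B(0,p(z))
=\mu q(0,z)-a\,q(0,\alpha z+\beta)-a\,p(\alpha z+\beta).$$
The right-hand side has degree $d\geq2$. The left-hand side is zero or
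has degree congruent to $-1$ modulo $d$, a contradiction.
\end{proof}

\section{Classification up to isomorphism}

By Theorem \ref{thm:standard}, it only remains to compare standard
forms.

\begin{thm}\label{thm:iso}
Let $X_{Q_1,n_1}$ and $X_{Q_2,n_2}$ be in standard form.
\begin{enumerate}
\item They are isomorphic exactly when $n_1=n_2=n$ and
$$Q_2(ax,\alpha z+\beta(x))\equiv\mu Q_1(x,z)\pmod{x^n}$$
for some $a,\alpha,\mu\in\C^*$ and $\beta\in\C[x]$.
\item If both are in reduced standard form, they are isomorphic
exactly when $n_1=n_2$ and $Q_2(ax,\alpha z+\beta)=\mu Q_1(x,z)$ for
some $a,\alpha,\mu\in\C^*$ and $\beta\in\C$.
\end{enumerate}
\end{thm}

\begin{proof}
If the hypersurfaces are isomorphic, Corollary \ref{cor:shape} gives
$n_1=n_2=n$, $d_1=d_2=d$ and
$$G:=Q_2(ax,\alpha z+\beta(x))\equiv uQ_1\pmod{x^n},
\qquad u(0,z)=\mu.$$
Both $G$ and $Q_1$ have degree $d$ in $z$, with constant leading
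coefficients. So $G-\mu Q_1$, which vanishes at $x=0$, has degree less
than $d$ in $z$. In $(\C[x]/(x^n))[z]$ it is a multiple of $Q_1$,
whose leading coefficient is a unit. Hence it is zero in this ring.

Conversely, if $G=\mu Q_1+x^nh$ with $h\in\C[x,z]$, the triangular
automorphism
\begin{equation}\label{eq:triangular}
(x,y,z)\mapsto\bigl(ax,\ a^{-n}(\mu y+h(x,z)),\ \alpha z+\beta(x)\bigr)
\end{equation}
carries $X_{Q_1,n}$ onto $X_{Q_2,n}$. This proves (1).

For reduced standard forms, the coefficient of $z^{d-1}$ in the
congruence of (1) shows that $\beta(x)\equiv\beta(0)\pmod{x^n}$. We
may then replace $\beta(x)$ by $\beta(0)$. Both sides now have degree
less than $n$ in $x$, so they are equal. This proves (2).
\end{proof}

When $n\geq2$, Corollary \ref{cor:shape} requires no change of
presentation. The given isomorphism then agrees with
\eqref{eq:triangular} on $x$ and $z$, and hence on $y$. We have
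therefore also proved the following statement.

\begin{prop}
For $n\geq2$, any isomorphism between hypersurfaces $X_{Q_1,n}$ and
$X_{Q_2,n}$ in standard form is the restriction of a triangular
automorphism of $\C^3$.
\end{prop}

The hypothesis $n\geq2$ is needed here, as the exchange of $x$ and $y$
on the surface $xy=p(z)$ shows.

\end{document}
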